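\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_\infty}

\title{An elementary answer to Shlyakhtenko's question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Chifan and Ioana that orbit equivalent infinite conjugacy class groups need not have stably isomorphic von Neumann algebras. The examples are two wreath products, built from the two groups of order six.
\end{abstract}

\maketitle

\section*{Introduction}

Call two countable groups \emph{orbit equivalent} when they have free, ergodic, probability measure preserving (p.m.p.) actions with the same orbits, and \emph{$W^*$-equivalent} when they generate isomorphic group von Neumann algebras. Shlyakhtenko asked whether the first relation implies the second. Chifan and Ioana [CI09] showed that it does not, even for infinite conjugacy class (ICC) groups and up to stable isomorphism. Their proof rests on the Ornstein--Weiss theorem, Gaboriau's result on orbit equivalence of free products, and Ozawa's Kurosh type theorem for II$_1$ factors. Examples can also be extracted from later theorems on groups with a stable action in the sense of Jones and Schmidt, since such a group $G$ is orbit equivalent to $G\times S_\infty$. Kida [Ki12] proved stability for the groups of Vaes [Va09], whose factors do not have property Gamma, and Kerr and Petrakos [KP23] proved it for a class of wreath products that includes the ones below.

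The proof given here uses none of these results. Let the free group $\F=\langle a_1,a_2,\dots\rangle$ act on $\N=\{1,2,\dots\}$, with $a_i$ acting as the transposition $(i\ \ i+1)$. This action is transitive, and each element of $\F$ moves only finitely many points. For a group $K$, let $K^{(\N)}$ be the group of finitely supported sequences in $K$, and put $K\wr_\N\F=K^{(\N)}\rtimes\F$, where $\F$ permutes the coordinates.

\begin{theorem}
The countable groups
\[
\Gamma=(\Z/6\Z)\wr_\N\F\qquad\text{and}\qquad\Lambda=S_3\wr_\N\F
\]
are ICC and orbit equivalent, but the factors $L\Gamma$ and $L\Lambda$ are not stably isomorphic. In particular, $\Gamma$ and $\Lambda$ are not $W^*$-equivalent.
\end{theorem}

The idea is that the orbits of a natural action of $K\wr_\N\F$ see only the order of $K$, while the central sequences of its factor see whether $K$ is abelian. Starting from an orbit equivalence between an abelian and a non-abelian group is already the strategy of [CI09]. Changing the base group of a wreath product within its orbit equivalence class is a known construction; see [DKLT20, Section 7.2] and [CD26]. Commutativity of central sequences is the classical invariant of [DL69] and [Mc70]. We compute it by a form of the free group argument of Murray and von Neumann [MvN43]; compare [Ef75] and [DV16]. What is offered here is the choice of groups, which makes every step a short direct check. Our groups are not finitely generated, whereas the construction of [CI09] can also produce finitely generated ones.

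\section*{Proof of theorem}

We first fix the terminology. An \emph{amplification} of a II$_1$ factor $M$ is a factor $p(\mathbb M_k(\mathbb C)\otimes M)p$, with $k\geq1$ and $p$ a nonzero projection. Being isomorphic to an amplification of $M$ is a symmetric relation, called \emph{stable isomorphism}. Let $\tau$ denote the unique tracial state of a II$_1$ factor, and let $\|x\|_2=\tau(x^*x)^{1/2}$. A norm bounded sequence $(x_n)$ in $M$ is \emph{central} if $\|[x_n,y]\|_2\to0$ for all $y\in M$. It suffices to test this on a set of $y$ whose span is $\|\cdot\|_2$-dense. Two central sequences $(x_n)$ and $(y_n)$ \emph{commute} if $\|[x_n,y_n]\|_2\to0$. We view a group factor $LG$ as a subspace of $\ell^2G$ and denote its canonical unitaries by $u_g$.

\begin{proof}
Let $K$ be $\Z/6\Z$ or $S_3$, and let $G=K\wr_\N\F$. An element of $G\setminus K^{(\N)}$ has infinitely many conjugates, because its image in $\F$ does. So does a nontrivial element of $K^{(\N)}$: its conjugates have finite supports, and these cover $\N$ by transitivity. Hence $G$ is ICC.

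\medskip\noindent
\emph{Step 1. The groups $\Gamma$ and $\Lambda$ are orbit equivalent.}

Let $K$ act freely and transitively on $\{1,\dots,6\}$, and give $X=\{1,\dots,6\}^\N$ the product of the uniform measures. Then $G$ acts on $X$, with $K^{(\N)}$ acting coordinatewise and $\F$ permuting the coordinates. Fix a free ergodic p.m.p.\ action of $\F$ on a space $Y$, for instance a Bernoulli shift with a null set removed. Define a p.m.p.\ action of $G$ on $X\times Y$ by
\[
fh\cdot(\xi,\eta)=(fh\xi,\,h\eta)\qquad(f\in K^{(\N)},\ h\in\F).
\]
It is free: if $fh$ fixes $(\xi,\eta)$, then $h\eta=\eta$ gives $h=e$, and then $f\xi=\xi$ gives $f=e$. Since each $h$ moves only finitely many coordinates, the orbit of $(\xi,\eta)$ is
\[
\{\xi'\in X:\ \xi'_n=\xi_n\text{ for all large }n\}\times\F\eta .
\]
This set does not depend on $K$. It also shows that the sections $B_\eta\subset X$ of an invariant Borel set $B$ are tail events, and that $B_{h\eta}=B_\eta$. By Kolmogorov's zero-one law each $B_\eta$ has measure $0$ or $1$, and by ergodicity on $Y$ this value is almost everywhere constant. So the action is ergodic.

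\medskip\noindent
\emph{Step 2. Any two central sequences in $L\Gamma$ commute.}

Put $A=(\Z/6\Z)^{(\N)}$ and $T=\Gamma\setminus A$. Let $T_i$ be the set of elements of $\Gamma$ whose image in $\F$, as a reduced word, begins with $a_i$ or $a_i^{-1}$. The $T_i$ are disjoint subsets of $T$, and
\[
a_i(T\setminus T_i)a_i^{-1}\subset T_i .
\]
For $S\subset\Gamma$, let $P_S$ be the orthogonal projection of $\ell^2\Gamma$ onto $\ell^2S$. If $(x_n)$ is central in $L\Gamma$, the inclusion above gives, for each fixed $i$,
\[
\|P_{T\setminus T_i}x_n\|_2^2\leq\|P_{T_i}(u_{a_i}x_nu_{a_i}^*)\|_2^2=\|P_{T_i}x_n\|_2^2+o(1).
\]
Thus $\|P_Tx_n\|_2^2\leq2\|P_{T_i}x_n\|_2^2+o(1)$. Summing over $i=1,2,3$, we get
\[
3\|P_Tx_n\|_2^2\leq2\|P_Tx_n\|_2^2+o(1),
\]
so $\|P_Tx_n\|_2\to0$. This says that $\|x_n-E(x_n)\|_2\to0$, where $E=P_A|_{L\Gamma}$ is the conditional expectation onto $LA$. As $E$ is contractive in operator norm and $LA$ is abelian, any two central sequences satisfy
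\[
\|[x_n,y_n]\|_2=\|[E(x_n),E(y_n)]\|_2+o(1)=o(1).
\]

\medskip\noindent
\emph{Step 3. Every amplification of $L\Lambda$ has two central sequences that do not commute.}

Let $p$ be a nonzero projection in $N=\mathbb M_k(\mathbb C)\otimes L\Lambda$. We use the trace and the $2$-norm of $N$, which on $pNp$ are constant multiples of those of $pNp$. Choose $\alpha,\beta\in S_3$ with $\alpha\beta\neq\beta\alpha$, and let $\alpha_n,\beta_n\in\Lambda$ be their copies in the $n$-th coordinate. An element $fh\in\Lambda$ commutes with $\alpha_n$ and $\beta_n$ whenever $f_n=e$ and $h$ fixes $n$, hence for all large $n$. Therefore $v_n=1\otimes u_{\alpha_n}$ and $w_n=1\otimes u_{\beta_n}$ are central in $N$, and so $pv_np$ and $pw_np$ are central in $pNp$. Since $v_n$ and $w_n$ asymptotically commute with $p$,
\begin{align*}
\|[pv_np,pw_np]\|_2^2&=\|p(v_nw_n-w_nv_n)\|_2^2+o(1)\\
&=2\tau(p)-2\operatorname{Re}\tau(p\,v_nw_nv_n^*w_n^*)+o(1).
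\end{align*}
The group elements $\alpha_n\beta_n\alpha_n^{-1}\beta_n^{-1}$ are pairwise distinct, so the unitaries $v_nw_nv_n^*w_n^*$ are orthonormal in $L^2(N)$. By Bessel's inequality $\tau(p\,v_nw_nv_n^*w_n^*)\to0$, and the expression above tends to $2\tau(p)>0$.

\medskip
An isomorphism of II$_1$ factors preserves the trace. By Steps 2 and 3, $L\Gamma$ is therefore not isomorphic to any amplification of $L\Lambda$.
\end{proof}

\end{document}
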